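# Quantitative KAM theory at a secular resonance, and co-existence of tori in the three-body problem with fixed masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that maximal and whiskered tori co-exist in the planetary three-body problem, at any small distance ε from a co-planar, nearly circular orbit whose outer planet is retrograde. The semi-axes ratio need not be small, and the masses need not go to zero with ε. Both families fill their ambient sets up to a fraction $\exp(-c\varepsilon^{-1/3})$. This strengthens the co-existence statement of Pinzari and Liu, and corrects the location of the phenomenon.

## 1 Overview

**1.1 A KAM theorem without twist.** We consider properly degenerate Hamiltonians
$$H=h(I_1,I_2)+\mu N(I)+\mu P(I,\vartheta),\qquad (I,\vartheta)\in\mathcal D\times\mathbb T^l,$$
where $l\in\{3,4\}$, $\mathcal D\subset\mathbb R^l$ is compact and $0<\mu\le1$. For $0\ne n\in\mathbb Z^l$, put $\mu_n=1$ if $(n_1,n_2)\neq0$, and $\mu_n=\mu$ otherwise.

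**Theorem 1.1.** *Let $\eta>0$ be smaller than an absolute constant. Assume that $h,N,P$ are real-analytic on the complex η-neighbourhood of $\mathcal D\times\mathbb T^l$, and that there*
$$|h|,|N|\le\eta^{-1},\qquad |P|\le\eta^{200}.$$
*Then there is $\Delta:\mathbb R^l\to\mathbb R^l$, with $\|\Delta\|_{C^2}\le\eta$, having the following property. Put*
$$\varpi=\nabla h+\mu(\nabla N+\Delta),\qquad \mathcal D_*=\{I\in\mathcal D:\ |n\cdot\varpi(I)|\ge\mu_n\eta|n|^{-10}\ \ \forall n\ne0\}.$$
*For each $I\in\mathcal D_*$ there is an analytic, Lagrangian, invariant torus with frequency $\varpi(I)$, within distance $\eta^2$ of $\{I\}\times\mathbb T^l$. The union of these tori is compact and has measure at least $(2\pi)^l\operatorname{meas}\mathcal D_*$.*

This theorem is only a tool. Its proof is Arnold's scheme [1] with the two-scale Diophantine condition of [5]. As in [8, 18], non-degeneracy is needed only afterwards, to measure $\mathcal D_*$.

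**1.2 Application to the three-body problem.** Let the star, the inner planet and the outer planet have masses $1,\mu m_1,\mu m_2$, with $m_1=m$ and $m_2=1$. The rescaled heliocentric Hamiltonian is
$$H=\sum_{j=1}^2\Big(\frac{|y^{(j)}|^2}{2\mathrm m_j}-\frac{\mathrm m_j\mathrm M_j}{|x^{(j)}|}\Big)+\mu\Big(y^{(1)}\!\cdot y^{(2)}-\frac{m}{|x^{(1)}-x^{(2)}|}\Big),\tag{1}$$
where $\mathrm M_j=1+\mu m_j$ and $\mathrm m_j=m_j/\mathrm M_j$. We study nearly circular, nearly co-planar motions in which the outer angular momentum is opposite to the total one. In the limit $\mu\to0$ these require $m>1$. We write α for the ratio $a_1/a_2$ of the semi-major axes.

Pinzari [14] conjectured that maximal and whiskered tori co-exist near this configuration. The main result of Pinzari and Liu [15, Theorem 2.1] asserts this at distance ε from it. For a given half-integer $\sigma>0$, it assumes
$$\alpha\le c_0\varepsilon^{12},\qquad \mu\ll\varepsilon^{2\sigma+9},\tag{2}$$
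and also that μ is small in terms of α. The relative measures left uncovered by the two families are $O(\varepsilon^\sigma)$ and $O(\alpha\varepsilon^{-12})$. For given masses, (2) bounds ε from below. We remove all of these smallness relations.

**Theorem A.** *Let $m_*>1$ lie outside a certain set which can accumulate only at 1. For almost every $(m,\mu)$ close to $(m_*,0)$, with $\mu>0$, system (1) has a co-planar, nearly circular, outer retrograde orbit Γ, periodic modulo rotations, with the following property.*

*For every small ε, the $O(\varepsilon)$-neighbourhood of Γ contains maximal tori and co-planar whiskered tori. The former fill a region $\mathcal Q$, and the latter fill the co-planar part of $\mathcal Q$, each up to a fraction $\exp(-c\varepsilon^{-1/3})$.*

The precise version, with constants uniform in μ, is Theorem 2.1. Some comments are in order.

(i) We work at a secular resonance of order six. For small α it occurs when the inner angular momentum is five times the outer one. The region of [15] is centred where that ratio is two. In Remark 2.2 we explain why maximal tori of small eccentricity and inclination cannot fill that region. No result of [15] is used here.

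(ii) The price we pay is an arithmetic condition on the masses, which holds almost everywhere.

(iii) Maximal tori near prograde circular motions were constructed in [1, 17, 8, 6], and the retrograde case was studied in [14]. Whiskered tori at large inclination go back to Jefferys and Moser [11]. For the lunar regime, see [19, 9].

(iv) Exponentially small complements are known near Diophantine elliptic equilibria [7], and for mechanical systems with two degrees of freedom [3]. Tori inside simple resonances are studied in [13, 4]. Here we avoid checking the twist of the resonant degree of freedom. We use instead that the amplitude of the resonance is a nonlinear function of the other actions.

The paper is arranged as follows.

- Sections 2.1 and 2.2 describe the normal form and its hyperbolic zone.
- Section 2.3 proves the main theorem, using propositions established in Sections 2.4 and 3.2.
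- Section 3 contains the KAM and normal form arguments.

## 2 Ellipticity and hyperbolicity at a secular resonance

### 2.1 Ellipticity (with resonant normal form)

Let $\Lambda_j=\mathrm m_j\sqrt{\mathrm M_ja_j}$, and let $G_1,G_2,G$ be the lengths of the two angular momenta and of their sum. The conjugate Jacobi–Deprit angles are the mean anomalies $\ell_j$, the arguments $\gamma_j$ of the perihelia from a common node, and the longitude γ of that node. Put
$$r=(\Lambda_1-G_1,\ \Lambda_2-G_2,\ G+G_2-G_1),\qquad \phi=(-\gamma_1-\gamma,\ \gamma-\gamma_2,\ \gamma),$$
$$\lambda_j=\ell_j-\phi_j\quad(j=1,2),\qquad z_j=\sqrt{r_j}\,e^{\mathrm i\phi_j}\quad(j=1,2,3).$$
Up to normalization, $(\Lambda,\lambda,z)$ are the canonical coordinates of [14, Section III]. In them, $H$ is analytic near $z=0$ when $\Lambda_1>\Lambda_2$ and $a_1<a_2$. By reflection in the invariable plane, $H$ is even in $z_3$. The co-planar manifold is $z_3=0$. All our normalizing transformations commute with this reflection.

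Define
$$S=-r_1+r_2+r_3,\qquad T=r_1-3r_2,\qquad k=(3,1,2).$$
Then $G=\Lambda_1-\Lambda_2+S$. By scaling, we fix $G=1$. The reduced phase space has dimension eight. Its canonical coordinates are $\Lambda_2$, $\psi=\lambda_1+\lambda_2$ and $(z_1e^{\mathrm i\lambda_1},z_2e^{-\mathrm i\lambda_1},z_3e^{-\mathrm i\lambda_1})$, which we call $z$ again. Thus
$$H=h(\Lambda)+\mu f,\qquad h=-\frac{m^3}{2\Lambda_1^2}-\frac1{2\Lambda_2^2},\qquad\Lambda_1=1+\Lambda_2-S,\tag{3}$$
with $f$ analytic in μ as well.

We call a function *secular* if it commutes with $\Lambda_2$ and $S$, and *normal* if it also commutes with $T$. Brackets of secular functions can be computed at frozen Λ. Normal functions are series in $\Lambda_2$, $r$, $z^k=z_1^3z_2z_3^2$ and $\bar z^k$.

Let $\bar f$ be the average of $f|_{\mu=0}$ under the flows of $\Lambda_2$ and $S$. Up to a function of Λ, it is the double average of $-m/|x^{(1)}-x^{(2)}|$. Let $\kappa=\Lambda_2/\Lambda_1$, and let $q(\alpha)=b^{(2)}_{3/2}/b^{(1)}_{3/2}$ be the ratio of the Laplace coefficients. The Laplace–Lagrange formula (see, e.g., [12]) gives the quadratic part of $\bar f$ as
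$$-\frac{m\alpha\, b^{(1)}_{3/2}}{4a_2\Lambda_2}\Big(\kappa r_1+r_2-(1-\kappa)r_3-2q\sqrt\kappa\,\operatorname{Re}z_1z_2\Big).$$

We have $\alpha<q<1$. For the lower bound, corresponding terms of the two Taylor series have ratio $\alpha(j+\frac52)/(j+2)$. For the upper bound, integrate $(\cos t-\cos2t)(1-2\alpha\cos t+\alpha^2)^{-3/2}$ by parts on $[0,\pi]$.

A hyperbolic rotation of $(z_1,\bar z_2)$ therefore turns the quadratic part into $\Omega\cdot r$, with
$$\Omega\parallel\big(J-(1-\kappa),\ J+(1-\kappa),\ -2(1-\kappa)\big),\qquad J=\sqrt{(1-\kappa)^2+4(1-q^2)\kappa}.$$
Hence $k\cdot\Omega$ is a nonvanishing multiple of
$$16(1-q^2)\kappa-5(1-\kappa)^2.\tag{4}$$
Let $\kappa(\alpha)$ be the root of (4) in $(0,1)$, which is unique and simple. At this root $\Omega\parallel(1,5,-4)$. Since $\kappa=1/(m\sqrt\alpha)$ at $\mu=0$, the resonance sits at the semi-axes ratio α exactly when
$$m=m(\alpha):=\frac1{\kappa(\alpha)\sqrt\alpha}.$$
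We have $\kappa(\alpha)=\frac15+O(\alpha^2)$ near 0, and $\kappa(\alpha)\to1$ as $\alpha\to1$. So $m(\alpha)$ takes every value in $(1,\infty)$.

From now on α is a parameter, $m=m(\alpha)$, and $\Lambda^*$ is the resonant point with $\Lambda_1-\Lambda_2=1$. An integer vector orthogonal to $(-1,1,1)$ and $(1,5,-4)$ is a multiple of $k$. Therefore, for Λ near $\Lambda^*$, flows of secular functions bring $\bar f$ to the form
$$\bar f=f_0(\Lambda)+\Omega(\Lambda)\cdot r+\tau(r;\Lambda)+\mathcal P_3(r;\Lambda)+\operatorname{Re}\big(b(\Lambda)z^k\big)+O(|z|^8),\tag{5}$$
where τ is quadratic and $\mathcal P_3$ is cubic in $r$.

**Proposition 2.1.** *There is a set $\mathcal Z\subset(0,1)$, which can accumulate only at 1, such that for $\alpha\notin\mathcal Z$ and $\Lambda=\Lambda^*$:*

(a) *$m'(\alpha)\ne0$, and $j/(1+\alpha^{3/2})\notin\mathbb Z$ for $1\le j\le7$;*

(b) *$\tau(k)\ne0$ and $b\ne0$;*

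(c) *the linear forms $k\cdot\nabla\tau$ and $(\partial_1+\partial_2)\tau$ are independent on the plane $r_3=0$.*

Fix a compact interval $\mathcal I\subset(0,1)\setminus\mathcal Z$. Positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $\mathcal I$. We write
$$r=(u,v,0)+\tfrac12wk,\qquad\text{so that}\quad S=v-u,\quad T=u-3v.$$

**Proposition 2.2.** *There is $\mu_*>0$ such that, for $\alpha\in\mathcal I$ and $0<\mu<\mu_*$, the reduced system has a co-planar periodic orbit Γ at distance $O(\mu)$ from $\{\Lambda=\Lambda^*,z=0\}$. There are canonical coordinates $(y,\psi,z)$ in which $\Gamma=\{y=0,z=0\}$ and, up to a constant,*
$$H=L+h_2(y,S)+\mu\big(N_4+N_6+b\operatorname{Re}z^k+O_8\big),\qquad L=\omega_1y+\omega_2S+\mu\omega_3T.$$
*Here $h_2$ vanishes to second order, and $N_4,N_6$ are forms of degrees 2 and 3 in $(y,r)$. The term $O_8$ has weight at least 8, where $z$ has weight 1 and $y$ has weight 2. Everything is analytic in $(\alpha,\mu)$, including at $\mu=0$.*

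*Write $N_4=N_4|_{w=0}+d_0(y,u,v)\,w+\beta w^2$. The following hold uniformly in $(\alpha,\mu)$.*

(a) *The numbers $\omega_1,\omega_3,\partial_yd_0,\beta$ do not vanish, and $b/\beta>0$. At $\mu=0$, $\omega_2/\omega_1=-1/(1+\alpha^{3/2})$.*

(b) *Let $H^0(y,S,T)=L+h_2+\mu N_4|_{w=0}$. The differential at the origin of*
$$\big(\partial_SH^0/\partial_yH^0,\ \ \mu^{-1}\partial_TH^0/\partial_yH^0\big)$$
*is injective on the plane $d_0=0$.*

Let $\mathcal N_\varepsilon$ be the set of $(\alpha,\mu)\in\mathcal I\times(0,\mu_*)$ such that
$$|n_1\omega_1+n_2\omega_2+\mu n_3\omega_3|\ge\varepsilon\qquad\text{whenever }(n_1,n_2)\ne0,\ |n|\le\varepsilon^{-1/3}.\tag{6}$$
We now replace $(y,z)$ by $(\varepsilon^2y,\varepsilon z)$ and divide $H$ by $\varepsilon^2$. This does not change time. Put $\hat h=\varepsilon^{-2}h_2(\varepsilon^2y,\varepsilon^2S)$.

**Proposition 2.3.** *Fix $R\geq1$. For small ε and $(\alpha,\mu)\in\mathcal N_\varepsilon$, a real-analytic canonical map, $O(\varepsilon^4)$-close to the identity, gives*
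$$H=L+\hat h+\mu(Z+P)$$
*on the complex domain $|y|,|z_j|,|\bar z_j|<R$, $|\operatorname{Im}\psi|<c$. The function $Z$ is normal, and*
$$Z=\varepsilon^2N_4+\varepsilon^4(N_6+b\operatorname{Re}z^k)+O(\varepsilon^6),\qquad |P|\le e^{-c\varepsilon^{-1/3}}.$$

We take $R=R(\mathcal I)$ so large that this domain contains all the sets used below.

### 2.2 Hyperbolicity

Let $I=(y,S,T)$, $\vartheta\in\mathbb T^3$, $\zeta\in\mathbb C$ and $w=|\zeta|^2$. The formulae
$$\psi=\vartheta_1,\quad z_1=\sqrt{u+\tfrac32w}\,e^{\mathrm i(\vartheta_3-\vartheta_2)},\quad z_2=\sqrt{v+\tfrac12w}\,e^{\mathrm i(\vartheta_2-3\vartheta_3)},\quad z_3=\zeta e^{\mathrm i\vartheta_2}\tag{7}$$
define a canonical double covering of $\{z_1z_2\ne0\}$. Since $z^k=r_1^{3/2}r_2^{1/2}\zeta^2$, the function $Z$ does not depend on ϑ. Put
$$B=\frac b\beta\,u^{3/2}v^{1/2},\qquad D=\frac{d_0+\varepsilon^2\partial_wN_6|_{w=0}}{\varepsilon^2\beta B},\qquad\mathcal A=\{I:\ u,v\in[1,2],\ |D|\le\tfrac12\}.$$
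As $\partial_yd_0\ne0$, we can use $(u,v,D)$ as coordinates on $\mathcal A$. This set is a slab of thickness of order $\varepsilon^2$, at distance $O(\varepsilon^2)$ from the plane $d_0=0$. On it,
$$Z(I,\zeta)-Z(I,0)=\varepsilon^2\beta\Big(|\zeta|^4+\varepsilon^2B\big(D|\zeta|^2+\operatorname{Re}\zeta^2\big)+O(\varepsilon^4|\zeta|^2+\varepsilon^2|\zeta|^4)\Big).\tag{8}$$
In particular, $\zeta=0$ is hyperbolic.

Let $\varrho_0$ be a small constant. For $\varepsilon\le\varrho\le\varrho_0$, set $\zeta=\varrho\sqrt B\,\xi$ with $|\xi|\le3$, and $t=\varepsilon^2/\varrho^2$. The right side of (8) becomes
$$\varepsilon^2\varrho^4\beta B^2\big(\mathcal K_0+O(\varepsilon^2|\xi|^2)\big),\qquad\mathcal K_0=|\xi|^4+t\big(D|\xi|^2+\operatorname{Re}\xi^2\big).$$
The error is holomorphic in $(u,v,D,\xi,\bar\xi)$ on a fixed neighbourhood, so its derivatives are $O(\varepsilon^2)$ too.

For $t=1$, the critical points of $\mathcal K_0$ are a saddle at 0, with value 0, and two nondegenerate minima at $\pm\mathrm i\sqrt{(1-D)/2}$, with value $-(1-D)^2/4$. Since $Z$ is even in ζ, there is a holomorphic factor $g(u,v,D)=1+O(\varepsilon^2)$ such that
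$$E:=\frac{Z(I,\zeta)-Z(I,0)}{\varepsilon^6\beta B^2g}$$
has exactly these critical values. The level $E=0$ is a figure eight. Negative regular levels consist of two ovals, and positive levels of one.

At every scale, $\mathcal K:=t^2E=\mathcal K_0+O(\varepsilon^2)$. To study a level $E\le1$ we take $t=1$. For $1<E\le(\varrho_0/\varepsilon)^4$ we take $t=E^{-1/2}$. The level is then $\mathcal K=1$, which is uniformly regular because $\xi\cdot\nabla\mathcal K_0=2|\xi|^4+2\mathcal K_0$. In both cases the period Π of the flow of $\mathcal K$ satisfies
$$c\le\Pi\le C\big(1+\log^+|E|^{-1}\big).\tag{9}$$

Let $\mathcal R=\{I\in\mathcal A,\ E\le(\varrho_0/\varepsilon)^4\}$. Let $\delta=\exp(-c_1\varepsilon^{-1/3})$, where $c_1\le1$ will be chosen later. Let $\mathcal R_\delta$ be the part of $\mathcal R$ where $E$ is at least δ away from both critical values. It has three components, each foliated by invariant 4-tori of $L+\hat h+\mu Z$.

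**Proposition 2.4.** *Each component of $\mathcal R_\delta$ has action–angle coordinates with actions $(I,I_4)$, where $2\pi I_4$ is the symplectic area enclosed by the oval. There is $C_1\ge2$, independent of $c_1$, such that for small ε the parametrization extends holomorphically to a $\delta^{C_1}$-neighbourhood. There it takes values in the domain of $Z$ and $P$, and its first derivatives are at most $\delta^{-C_1}$.*

A *leaf* is the family of tori in one component having given $D$ and $E$. It is parametrized by $(u,v)\in[1,2]^2$. If ϖ is the frequency vector of a torus, we put
$$X=\frac{\varpi_2}{\varpi_1},\qquad Y=\frac{\varpi_3}{\mu\varpi_1},\qquad W=\frac{\varpi_4}{\mu\varpi_1}.$$

**Proposition 2.5.** *On every leaf the actions are uniformly bounded in $C^2$. Moreover, in the $C^2$ norm,*
$$(X,Y)=\mathrm{const}+\varepsilon^2\big(A(u,v)+O(\varrho_0^2)\big),\qquad W=W_0\big(B+O(\varepsilon^2)\big).\tag{10}$$
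*Here $A$ is linear with $\|A^{\pm1}\|\le C$, and $W_0$ is constant on the leaf with $|W_0|\ge\varepsilon^5$. The constants do not depend on $\varrho_0$. The first formula also holds for the 3-tori $\zeta=0$ with given $D$.*

### 2.3 Co-existence of the two families

Use $(I,\psi,\arg z_1,\arg z_2,z_3)$ as coordinates. In them the Liouville measure has constant density. Put
$$\mathcal Q=\mathcal A\times\mathbb T^3\times\mathcal B,\qquad\mathcal Q_0=\mathcal A\times\mathbb T^3\times\{0\},$$
where $\mathcal B$ is a disc of fixed radius, so small that $\mathcal R$ covers $\mathcal Q$. Before rescaling, this radius is $c\varepsilon$. The set $\mathcal Q_0$ is the co-planar part of $\mathcal Q$. Our main result is the following.

**Theorem 2.1.** *Let $\mathcal I\subset(0,1)\setminus\mathcal Z$ be a compact interval. There are $\varepsilon_*,\mu_*,c,C>0$, depending only on $\mathcal I$, with the following property. If $0<\varepsilon<\varepsilon_*$ and $(\alpha,\mu)\in\mathcal N_\varepsilon$, the reduced three-body problem with masses $1,\mu m(\alpha),\mu$ has compact invariant sets $\mathcal F$ and $\mathcal H$, within distance $C\varepsilon$ of Γ in the original variables, such that:*

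(i) *$\mathcal F$ is a union of analytic, Lagrangian, Diophantine 4-tori, and*
$$\operatorname{meas}_8(\mathcal F\cap\mathcal Q)\ge\big(1-e^{-c\varepsilon^{-1/3}}\big)\operatorname{meas}_8\mathcal Q.$$

(ii) *$\mathcal H$ is a union of co-planar, analytic, Diophantine 3-tori. Each has 4-dimensional stable and unstable manifolds, with exponents of order $\mu\varepsilon^4$, and*
$$\operatorname{meas}_6(\mathcal H\cap\mathcal Q_0)\ge\big(1-e^{-c\varepsilon^{-1/3}}\big)\operatorname{meas}_6\mathcal Q_0.$$

*The hypothesis on the masses is met in the following two regimes.*

(iii) *Almost every $(\alpha,\mu)\in\mathcal I\times(0,\mu_*)$ belongs to $\mathcal N_\varepsilon$ for all small ε.*

(iv) *For almost every $\alpha\in\mathcal I$ and all small ε, one has $(\alpha,\mu)\in\mathcal N_\varepsilon$ for every $0<\mu\le\varepsilon$.*

**Proof.** We may work on the covering (7). Indeed, the deck transformation either moves a quasi-periodic torus off itself, or acts on it as a translation of order two. In both cases the projection of a Diophantine torus is a Diophantine torus.

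**Step 1.** *Application of Theorem 1.1.* Put $\eta=\delta^{C_1}$, and choose $c_1$ so small that $|P|\le\eta^{200}$. By Proposition 2.4, Theorem 1.1 applies to each component of $\mathcal R_\delta$, with
$$l=4,\qquad h=\omega_1I_1+\omega_2I_2+\hat h,\qquad N=\omega_3I_3+Z.$$
Since η is smaller than any power of ε, (10) remains true for the corrected frequencies.

**Step 2.** *Resonances on a leaf.* For $0\ne n\in\mathbb Z^4$, let
$$F=\frac{n\cdot\varpi}{\varpi_1}=n_1+n_2X+\mu n_3Y+\mu n_4W,$$
$$p_1=\varepsilon^2(|n_2|+\mu|n_3|),\qquad p_2=\mu|n_4W_0|.$$
By (10), and because $\partial_u^2B\ge c$,
$$\nabla F=\varepsilon^2A^{\mathsf t}(n_2,\mu n_3)+O(\varrho_0^2p_1+p_2),\qquad|\partial_u^2F|\ge cp_2-C\varrho_0^2p_1.$$
Choose first $c_2$ small, and then $\varrho_0$ small. If $p_2\le c_2p_1$, one of $|\partial_uF|$, $|\partial_vF|$ is at least $cp_1$ on the whole square. If $p_2>c_2p_1$, then $|\partial_u^2F|\ge cp_2$ on the whole square. In either case, for $p_1+p_2>0$,
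$$\operatorname{meas}\{(u,v):|F|<x\}\le C\sqrt{x/(p_1+p_2)}.\tag{11}$$

Next we bound $p_1+p_2$ from below.

- If $n_2\ne0$, then $p_1\ge\varepsilon^2$.
- If $n_2=0$ and $n_1\ne0$, then either $|F|\ge\frac12$ everywhere, or $p_1+p_2\ge c\varepsilon^2$.
- If $n_1=n_2=0$, then $p_1+p_2\ge\mu\varepsilon^5$.

So $p_1+p_2\ge\mu_n\varepsilon^5$ whenever $n$ excludes some point. Take $x=C\mu_n\eta|n|^{-10}$ in (11) and sum over $n$. The part of the leaf outside $\mathcal D_*$ has measure at most
$$C\varepsilon^{-5/2}\eta^{1/2}\sum_{n\neq0}|n|^{-5}\le\varepsilon^{-3}\delta.$$

**Step 3.** *Maximal tori.* We have $dI\,dI_4\le C\,\Pi\,du\,dv\,dD\,dE$, and $E$ ranges over an interval of length $O(\varepsilon^{-4})$. By (9) and Step 2, the set $\mathcal R\setminus\mathcal R_\delta$ and the excluded tori have total measure at most $\varepsilon^{-C}\delta$.

Let $\mathcal F$ be the union of the KAM tori. They are $\delta^2$-close to the unperturbed ones, so the three families are disjoint. Hence
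$$\operatorname{meas}\mathcal F\ge\operatorname{meas}\mathcal R-\varepsilon^{-C}\delta.$$
Also, $\mathcal F$ lies in the δ-neighbourhood of $\mathcal R$. This neighbourhood has measure at most $\operatorname{meas}\mathcal R+\varepsilon^{-C}\delta$, because $u,v,D,E$ have gradients at most $\varepsilon^{-C}$. Therefore $\operatorname{meas}(\mathcal R\setminus\mathcal F)\le2\varepsilon^{-C}\delta$. As $\operatorname{meas}\mathcal Q\ge c\varepsilon^2$, (i) follows.

**Step 4.** *Whiskered tori.* The manifold $\zeta=0$ is invariant. Apply Theorem 1.1 on it, with $l=3$ and $\mathcal D=\mathcal A$. Steps 2 and 3, with $n_4=0$, give the set $\mathcal H$ and its measure.

Since $H$ is even in ζ, the variational equation along a torus of $\mathcal H$ splits into a co-planar block and a ζ-block. The co-planar block grows at most linearly. Indeed, the torus is Lagrangian in $\{\zeta=0\}$ and carries a linear flow, so in an adapted symplectic frame the linearized flow is block triangular, with identity blocks on the diagonal.

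By (8), the ζ-block has Hamiltonian
$$\mu\varepsilon^4\beta B\big(D|\zeta|^2+\operatorname{Re}\zeta^2+O(\varepsilon^2|\zeta|^2)\big).$$
Here $B$ and $D$ are frozen at their values on the unperturbed torus, and only the error depends on time. As $|D|\le\frac12$, this is a small perturbation of a constant saddle. It thus has an exponential dichotomy, with rates of order $\mu\varepsilon^4$.

We now use the strong stable manifold theorem [10], in the following form. Suppose that, along an invariant torus with linear flow, the tangent bundle splits continuously and invariantly as $E^s\oplus E^c\oplus E^u$. Suppose that $E^s$ is exponentially contracted, $E^u$ is exponentially expanded, and the growth on $E^c$ is at most polynomial in both time directions. Then the torus has smooth stable and unstable manifolds, tangent to the sums of its tangent bundle with $E^s$ and $E^u$. Motions on them converge to the torus exponentially, in the future and in the past respectively. This proves (ii).

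**Step 5.** *The masses.* By Proposition 2.2(a), the map $(\alpha,\mu)\mapsto(\omega_2/\omega_1,\mu\omega_3/\omega_1)$ has nonzero Jacobian at $\mu=0$, hence for $\mu<\mu_*$ after reducing $\mu_*$. So, for almost every $(\alpha,\mu)$, the left side of (6) is at least $c'|n|^{-5/2}$ for some $c'>0$. Since $c'\varepsilon^{5/6}\ge\varepsilon$ for small ε, we get (iii).

Similarly, for almost every α, we have $|n_1\omega_1+n_2\omega_2|\ge c'|n|^{-3/2}$ at $\mu=0$. For $\mu\le\varepsilon$, the left side of (6) is then at least $c'\varepsilon^{1/2}-C\varepsilon^{2/3}$. This gives (iv). ∎

Theorem A follows from (i)–(iii), with exceptional set $m(\mathcal Z)$.

**Remark 2.1.** The maximal tori surround the whiskered ones down to exponentially small distances. Put $x=e^{-c\varepsilon^{-1/3}}$ and apply Chebyshev's inequality to (i). Outside a fraction $x+x^{1/2}$ of $\mathcal Q_0$, each point lies on a whiskered torus and has the following property. Every transversal disc centred at it, with relative area at least $x^{1/4}$ in $\mathcal B$, is filled by $\mathcal F$ up to a fraction $x^{1/4}$.

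When the rotation about the total angular momentum is restored, each torus of $\mathcal F$ becomes a 5-dimensional invariant torus with linear flow. We do not claim that its fifth frequency is independent of the other four.

### 2.4 Proof of Propositions 2.1, 2.4 and 2.5

**Proof of Proposition 2.1.** Item (a) follows from analyticity and $m(\alpha)\sim5\alpha^{-1/2}$. For (b) and (c) we use a device that is customary in planetary theory [17, 8]. Rescale to $\Lambda_2=1$, drop $f_0$, and divide $\bar f$ by $-m\alpha^2/(8a_2)$. The coefficients of (5) are then analytic for $\alpha\in[0,1)$, so it suffices to check (b) and (c) for small $\alpha>0$.

We may normalize in any order. Indeed, two normal forms are conjugated by a map commuting with the flows of $S$ and $T$. Such a map is a rotation of the $z_j$ followed by the flow of a normal function of degree at least 4. This flow changes only terms of degree at least 8, so τ and $|b|$ are well defined.

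*The expansion.* Let $e_j$ be the eccentricities. Let $\mathbf n$ and $\mathbf p$ be the unit normal and the perihelion direction of the outer ellipse. For fixed $x=x^{(1)}$, the Legendre terms of degrees 2 and 3 in $1/|x-x^{(2)}|$ have outer averages
$$\frac{|x|^2-3(x\cdot\mathbf n)^2}{4a_2^3(1-e_2^2)^{3/2}},\qquad\frac{3e_2(x\cdot\mathbf p)\big(|x|^2-5(x\cdot\mathbf n)^2\big)}{8a_2^4(1-e_2^2)^{5/2}}.$$
Write $x=a_1(x_1,x_2)$ in the principal axes of the inner ellipse. The nonzero moments of degrees 2 and 3 are
$$\langle x_1^2\rangle=\tfrac12(1+4e_1^2),\qquad\langle x_2^2\rangle=\tfrac12(1-e_1^2),$$
$$\langle x_1^3\rangle=-\tfrac58e_1(3+4e_1^2),\qquad\langle x_1x_2^2\rangle=-\tfrac58e_1(1-e_1^2).$$
Let $i$ be the mutual inclination, and put
$$s=1+\cos i,\qquad\theta=2(\phi_1+\phi_3)=-2\gamma_1,\qquad\varphi=\phi_1+\phi_2=-\gamma_1-\gamma_2.$$
The resonant angle is $k\cdot\phi=\theta+\varphi$. Up to a constant, the normalized $\bar f$ equals $F_2-\frac{15}8\alpha F_3+O(\alpha^2)$, where
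$$F_2=\frac{2+3e_1^2-\frac32s(2-s)(2+3e_1^2-5e_1^2\cos\theta)}{(1-e_2^2)^{3/2}},$$
$$F_3=\frac{e_1e_2}{(1-e_2^2)^{5/2}}\Big[(4+3e_1^2)\big((1-\tfrac{11}2s)\cos\varphi+3s\cos(\theta-\varphi)\big)+\tfrac{35}2se_1^2\cos(\theta+\varphi)+O(s^2)\Big].$$
With an error $O(\alpha^2)$ we may put $\Lambda_1=5$. Then $e_1^2=\frac25r_1(1-\frac{r_1}{10})$, $\sqrt{1-e_2^2}=1-r_2$, and
$$s=r_3\Big(\frac1{G_2}-\frac1{G_1}\Big)+\frac{r_3^2}{2G_1G_2}=r_3\Big(\frac45-\frac{r_1}{25}+r_2+\frac{r_3}{10}+O(r^2)\Big).$$

*The torsion.* Write $F_2=\bar F_2(r)+U(r)\cos\theta$. Substitution gives
$$\bar F_2=2+\tfrac65(r_1+5r_2-4r_3)+\tau_0+O(r^3),$$
$$\tau_0=\tfrac3{25}\big(-r_1^2+30r_1r_2+100r_2^2-22r_1r_3-170r_2r_3+11r_3^2\big).$$
Thus $\tau=\tau_0+O(\alpha)$, and $\tau_0(k)=-741/25\ne0$. On $r_3=0$,
$$k\cdot\nabla\tau_0=-\tfrac65(2r_1+5r_2),\qquad(\partial_1+\partial_2)\tau_0=\tfrac6{25}(14r_1+115r_2).$$
These forms are independent, which proves (c).

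*The resonant coefficient.* Let $V$ be the coefficient of $\cos\varphi$ in $F_3$, and let $V_1=V/(\partial_1+\partial_2)\bar F_2$. Up to relative errors $O(r^2)$,
$$U=\tfrac{24}5r_1r_3\big(1-\tfrac3{20}r_1+\tfrac{17}4r_2+O(r_3)\big),$$
$$V=\tfrac8{\sqrt5}\sqrt{r_1r_2}\,\big(1+\tfrac14r_1+\tfrac{19}4r_2-\tfrac{22}5r_3\big),$$
$$V_1=\tfrac{10}{9\sqrt5}\sqrt{r_1r_2}\,\big(1-\tfrac{13}{60}r_1+\tfrac{11}{12}r_2-\tfrac65r_3\big).$$
We use the convention $\{F,\chi\}=\partial_\phi F\cdot\partial_r\chi-\partial_rF\cdot\partial_\phi\chi$. Modulo $O(\alpha^2)$, the flow of $-\frac{15}8\alpha V_1\sin\varphi$ replaces the term $V\cos\varphi$ of $F_3$ with $\{U\cos\theta,V_1\sin\varphi\}$. The coefficient of $\cos(\theta+\varphi)$ in this bracket is
$$U(\partial_1+\partial_3)V_1-\tfrac12V_1(\partial_1+\partial_2)U=UV_1\big(-\tfrac{17}{12}-\tfrac{41}{20}+O(r)\big).$$
Its leading term is $-\frac{832}{45\sqrt5}r_1^{3/2}r_2^{1/2}r_3$. The coefficient $\frac{35}2se_1^3e_2$, already present in $F_3$, contributes $\frac{504}{45\sqrt5}r_1^{3/2}r_2^{1/2}r_3$.

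Modulo $O(\alpha^2)$, the quadratic part is now normal, and the quartic part has only the harmonics $0,\pm\theta,\pm(\theta-\varphi)$. No two of them add up to $\theta+\varphi$. So the remaining steps create no resonant term of degree 6, and
$$|b|=\frac{15}8\cdot\frac{328}{45\sqrt5}\,\alpha+O(\alpha^2)=\frac{41}{3\sqrt5}\,\alpha+O(\alpha^2).\qquad∎$$

**Remark 2.2** (not used in the proofs). Take $G=1$. The set of actions built in the proof of [15, Theorem 2.1] is $O(\varepsilon^2)$-close to $(\Lambda_1,\Lambda_2,G_2)=(2,1,1)$. On it,
$$G_2>1,\qquad5\Lambda_1^2>(1+G_2)^2(4+G_2).\tag{12}$$
At $\Lambda_1=2\Lambda_2$, the frequencies of $F_2$ satisfy $\Omega_1+\Omega_3=0$. So the quartic term $U\cos\theta$ is resonant, and it obstructs the Birkhoff normal form used in [15].

The obstruction is dynamical. At fixed $\Lambda,G,G_2$, the function $F_2$ is an affine function of $U_1(r_3)-U_2(r_3)\sin^2\gamma_1$, where
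$$U_1=e_1^2-(1-e_1^2)\sin^2i,\qquad U_2=5e_1^2\sin^2i.$$
The first inequality in (12), with $G_1\le1+G_2$, gives
$$U_1'=G_1(3G_2^2+1-G_1^2)/(\Lambda_1G_2)^2>0.$$
The second is equivalent to $(U_1-U_2)'(0)<0$. At $(2,1,1)$ we have $U_1-U_2=-4e_1^4$, whose second derivative at $r_3=0$ is $-8$.

Hence the saddle at the origin is the only critical point in a disc $r_3\le c$, with $c$ independent of ε. By the Poincaré–Bendixson theorem, almost every orbit of $F_2$ leaves this disc. As $\mu\to0$, the slow variables converge in measure to the averaged motion over times $O(1/\mu)$ (Anosov's theorem, [2, Chapter 6]).

Now fix a small ε, and let first μ and then α tend to zero. The fraction of data in the region of [15] whose orbits remain in $|z|=O(\varepsilon)$ tends to zero. So tori contained in that neighbourhood cannot have the density claimed there, uniformly in α and μ.

**Proof of Proposition 2.4.** For the outer ovals, take the positive real half-line as a section. For the inner ovals, take the vertical half-line that starts at the enclosed minimum and points away from the origin. Translate its endpoint to $\zeta=0$; a shift of ϑ makes this translation canonical. The set where $\vartheta=0$ and ζ lies on the half-line is then a Lagrangian section. The Liouville–Arnold parametrization is obtained by applying the flows of the four actions to it.

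We follow this construction in the complex domain, near a given oval and with $t$ frozen. Since $\delta\le\varepsilon$, all rescalings cost only fixed powers of δ.

Along the section, the derivative of $\mathcal K$ is at least $c\sqrt\delta$. Hence the initial point is holomorphic in $(u,v,D,E)$ on a polydisc of radius $\delta^C$. By (9) and Gronwall's inequality, errors grow at most by a factor $\delta^{-C}$ over two periods. After increasing $C$, the complex solutions therefore stay δ-close to the real oval for such times, with imaginary part of time up to $\delta^C$.

The flow crosses the section with speed at least $c\sqrt\delta$. By the implicit function theorem and Cauchy's estimates, the period is holomorphic on a polydisc of radius $\delta^C$, with a larger $C$. So are $I_4$ and the motion of ϑ, which are given by quadratures. Finally,
$$|\partial_EI_4|=\frac{\varrho^2t^2B\,\Pi}{2\pi}\ge\delta^C,$$
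so we can solve for $E$ with one more loss of the same kind. The local extensions agree at real points, hence they glue. Cauchy's estimates bound the derivatives. ∎

**Proof of Proposition 2.5.** By Moser's path method, we construct diffeomorphisms $\Psi_{u,v}$ with
$$\mathcal K\circ\Psi_{u,v}=\mathcal K_0,\qquad\Psi=\mathrm{id}+O(\varepsilon^2)\quad\text{in }C^3(u,v,\xi).$$
For $E\le1$, put $\mathcal K_s=g_s\big(\mathcal K_0+s(\mathcal K-\mathcal K_0)\big)$, $0\le s\le1$. The factor $g_s=1+O(\varepsilon^2)$ is chosen to keep the minimum value constant, so $g_0=g_1=1$. Since all critical values are constant, $\partial_s\mathcal K_s$ vanishes at the critical points of $\mathcal K_s$. These are nondegenerate. Hadamard's lemma and a partition of unity then give a smooth vector field $\mathcal V_s$, of size $O(\varepsilon^2)$ with its derivatives, such that
$$\partial_s\mathcal K_s+\mathcal V_s\cdot\nabla\mathcal K_s=0.$$
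Its flow gives Ψ. For $E>1$ we do the same, with $g_s=1$, near the regular level $\mathcal K_0=1$.

Let $\mathcal J=1+O(\varepsilon^2)$ be the Jacobian of Ψ in ξ. Let $\Pi_0$ and $\langle\cdot\rangle_0$ be the period and the time average on the corresponding oval of $\mathcal K_0$. Neither depends on $(u,v)$. For any function $F$,
$$\Pi=\Pi_0\langle\mathcal J\rangle_0,\qquad\langle F\rangle=\frac{\langle\mathcal J\,F\circ\Psi\rangle_0}{\langle\mathcal J\rangle_0}.$$
Thus $\Pi=\Pi_0(1+O(\varepsilon^2))$ in $C^2$, and time averaging is bounded in $C^2$. Both statements are uniform up to the separatrix. The enclosed area is bounded in $C^2$ too.

The first three frequencies are $\partial_I(L+\hat h)+\mu\langle\partial_IZ\rangle$. Since $Z=O(\varepsilon^2)$ is even in ζ,
$$\langle\partial_IZ\rangle=\varepsilon^2\partial_IN_4|_{w=0}+O(\varepsilon^2\varrho^2).$$
The leaf projects $O(\varepsilon^2)$-close to the plane $d_0=0$. So Proposition 2.2(b) gives the first formula in (10). The same argument works for $\zeta=0$.

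The last frequency is $\varpi_4=\pm2\pi\mu\varepsilon^2\varrho^2\beta Bg/\Pi$. This gives the second formula, with $W_0=\pm2\pi\varepsilon^2\varrho^2\beta/(\omega_1\Pi_0)$. By (9), $|W_0|\ge c\varepsilon^{13/3}\ge\varepsilon^5$. ∎

## 3 Quantitative KAM theory

We use the following identity twice. If $\Phi^s$ is the flow of χ and $\{H_0,\chi\}=-F'$, then
$$(H_0+F)\circ\Phi^1=H_0+F-F'+\int_0^1\{F-(1-s)F',\chi\}\circ\Phi^s\,ds.\tag{13}$$

### 3.1 Proof of Theorem 1.1

**Step 1.** *Iteration.* Put
$$\eta_j=\eta^{(3/2)^j},\qquad\rho_j=\eta_j^{20},\qquad K_j=\eta_j^{-2},\qquad s_0=\eta,\qquad s_{j+1}=s_j-\eta_j/4.$$
Then $s_j\ge\eta/2$. Assume that $H_j=h+\mu(N_j+P_j)$ is holomorphic for $I$ within $\rho_j$ of a compact set $\mathcal D_j$ and $|\operatorname{Im}\vartheta|<s_j$. Assume also that
$$|P_j|\le\eta_j^{200},\qquad N_j=N+\sum_{i<j}[P_i],$$
where $[\cdot]$ is the average in ϑ. This holds for $j=0$, with $\mathcal D_0=\mathcal D$. By Cauchy's estimates, the Hessians of $h$ and $N_j$ are at most $C\eta^{-3}$.

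Put $\varpi^j=\nabla(h+\mu N_j)$ and
$$\mathcal D_{j+1}=\{I\in\mathcal D_j:\ |n\cdot\varpi^j(I)|\ge\tfrac12\mu_n\eta|n|^{-10}\ \text{ for }0<|n|\le K_j\}.$$
For these $n$, moving $I$ by at most $3\rho_{j+1}=3\eta_j^{30}$ changes $n\cdot\varpi^j$ by at most $C\mu_n\eta_j^{25}$. Here we used that $h$ does not contribute when $n_1=n_2=0$. So $|n\cdot\varpi^j|\ge\frac14\mu\eta_j^{21}$ within $3\rho_{j+1}$ of $\mathcal D_{j+1}$. There we define
$$\chi=\sum_{0<|n|\le K_j}\frac{\mu P_{j,n}(I)}{\mathrm i\,n\cdot\varpi^j(I)}e^{\mathrm in\cdot\vartheta},\qquad|\chi|\le C\eta_j^{171}.$$
On the domain of index $j+1$, its time-one map $\Psi_j$ satisfies
$$|\Psi_j-\mathrm{id}|\le C\eta_j^{141},\qquad|d\Psi_j-1|\le C\eta_j^{111}.$$
By (13), $H_{j+1}=H_j\circ\Psi_j$ has the required form, with
$$|P_{j+1}|\le C\eta_j^{196}e^{-1/(8\eta_j)}+C\eta_j^{340}\le\eta_{j+1}^{200}.$$
The first term bounds the Fourier tail, and the second bounds the integral.

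**Step 2.** *Frequencies.* Take cut-off functions $\theta_j$ that equal 1 on $\mathcal D_j$, are supported within $\rho_j/2$ of it, and satisfy $\|\theta_j\|_{C^2}\le C\rho_j^{-2}$. Put
$$\Delta=\sum_j\theta_j\nabla[P_j].$$
The $j$-th term has $C^2$ norm at most $C\eta_j^{140}$. Hence $\|\Delta\|_{C^2}\le\eta$, and $|\varpi-\varpi^j|\le C\mu\eta_j^{140}$ on $\mathcal D_j$. By induction, $\mathcal D_*\subset\mathcal D_j$ for every $j$.

**Step 3.** *Tori and measure.* The maps $\Phi_j=\Psi_0\circ\dots\circ\Psi_{j-1}$ satisfy $|d\Phi_j|\le2$. They converge uniformly on $\mathcal D_*\times\{|\operatorname{Im}\vartheta|<\eta/2\}$ to a map Φ with $|\Phi-\mathrm{id}|\le C\eta^{141}$. Each $\Phi(I,\cdot)$ is thus an analytic Lagrangian embedding.

Passing to the limit in the conjugacy $X_H\circ\Phi_j=d\Phi_j\,X_{H_j}$ of the Hamiltonian vector fields gives $X_H\circ\Phi=\partial_\vartheta\Phi\,\varpi(I)$. So the torus is invariant, with frequency $\varpi(I)$.

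Every neighbourhood of the compact set $\Phi(\mathcal D_*\times\mathbb T^l)$ contains $\Phi_j(\mathcal D_*\times\mathbb T^l)$ for large $j$. Since $\Phi_j$ preserves volume, the measure bound follows. ∎

### 3.2 Normal form theory

**Proof of Proposition 2.2.** We start from (3), with $\bar f$ already in the form (5). Apart from a final rotation, all further transformations are $\mathrm{id}+O(\mu)$. Such a map preserves the form (3). It changes $f|_{\mu=0}$ by the derivative of $h$ along a symplectic vector field, that is, by a bracket $\{h,\chi\}$ plus a function of Λ. The bracket has zero average. Hence *(5) is unchanged, except for $f_0$*.

**Step 1.** *Periodic orbits.* Let $\nu_j=\partial h/\partial\Lambda_j$ and $\nu=\nu_1/(\nu_1+\nu_2)$. At $\Lambda^*$,
$$\nu=1/(1+\alpha^{3/2})\in(\tfrac12,1).$$
For $\mu=0$ and $a$ near $\Lambda_2^*$, the circle $\{\Lambda_2=a,z=0\}$ is periodic, with transverse multipliers $e^{\pm2\pi\mathrm i\nu}\ne1$. By Poincaré's continuation method it persists at fixed energy, analytically in $(a,\alpha,\mu)$. By uniqueness, it is co-planar.

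We straighten it by a ψ-dependent translation of $z$, completed canonically by a shift of $\Lambda_2$. We then make its motion uniform by the cotangent lift of a diffeomorphism of ψ. With $y=\Lambda_2-a$, the part of $H$ of weight at most 2 now consists of a constant, a constant multiple of $y$, and a ψ-dependent quadratic form in $z$.

**Step 2.** *Floquet reduction.* Let Σ be the matrix generating the flow of $S$, so that $\Sigma^2=-1$. The fundamental matrix of the linearized $z$-equation is $\Xi(\psi)=e^{-\nu\psi\Sigma}+O(\mu)$. Among Hamiltonian matrices commuting with the reflection, we seek $M_+$ commuting with Σ and $M_-$ anticommuting with Σ, such that
$$\Xi(2\pi)=e^{M_-}e^{2\pi(M_+-\nu\Sigma)}e^{-M_-}.$$
After left translation, the differential of the right side at zero is
$$(M_+,M_-)\mapsto2\pi M_++(e^{4\pi\nu\Sigma}-1)M_-.$$
It is invertible because $2\nu\notin\mathbb Z$. So there is an analytic solution $M_\pm=O(\mu)$.

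The symplectic matrix $\Xi(\psi)e^{M_-}e^{-\psi(M_+-\nu\Sigma)}$ is periodic and equals $1+O(\mu)$. Completed by a shift of $y$, it makes the quadratic form secular. This form is then a combination of the $r_j$, $\operatorname{Re}z_1z_2$ and $\operatorname{Im}z_1z_2$.

In $f$, the last two have coefficients $O(\mu)$. As $\Omega_1+\Omega_2\ne0$, a secular linear map $1+O(\mu)$ removes them. The quadratic form in $f$ is now $\tilde\Omega\cdot r$, with
$$k\cdot\tilde\Omega=k\cdot\Omega(1+a,a)+O(\mu).$$

**Step 3.** *Choice of the orbit.* Let $\alpha'=(m\kappa)^{-2}$ be the semi-axes ratio at $\Lambda=(1+a,a)$. By (4), $k\cdot\Omega$ is a nonvanishing multiple of $\kappa-\kappa(\alpha')$, hence of $m(\alpha')-m(\alpha)$. By Proposition 2.1(a), its zero in $a$ is simple. We choose $a=a(\alpha,\mu)$ so that $k\cdot\tilde\Omega=0$. This defines Γ.

Now $\tilde\Omega\cdot r$ is a combination of $S$ and $T$, so the weight 2 part of $H$ has the form $L$. At $\mu=0$,
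$$\omega_1=\nu_1+\nu_2,\qquad\omega_2=-\nu_1,\qquad\omega_3=-\tfrac12(\Omega_1+\Omega_2)\ne0.$$

**Step 4.** *Weights 3 to 7.* Under the flows of $y,S,T$, the monomial $e^{\mathrm ij\psi}y^{j'}z^p\bar z^{p'}$ has the harmonic
$$n=\big(j,\ (-1,1,1)\cdot(p-p'),\ (1,-3,0)\cdot(p-p')\big).$$
Its divisor is $n_1\omega_1+n_2\omega_2+\mu n_3\omega_3$. We remove the terms of $\mu f$ with $n\neq0$, one weight at a time.

If $(n_1,n_2)\ne0$, then $|n_2|\le7$ and $|n_3|\le21$. By Proposition 2.1(a), the divisor is bounded away from zero for small μ. If $n_1=n_2=0$, the divisor is $\mu n_3\omega_3$, and by (5) the coefficient in $\mu f$ is $O(\mu^2)$. In both cases the generating function is $O(\mu)$.

We obtain the stated form, with $h_2$ the nonlinear part of $h$. At $\mu=0$, the normal terms agree up to weight 7 with (5), modulo a function of Λ.

**Step 5.** *Non-degeneracy.* By continuity we may take $\mu=0$. Then $\beta=\tau(k)/4\ne0$. The form $d_0$ is the differential of $\frac12k\cdot(\Omega+\nabla\tau)$ on $r_3=0$, so $\partial_yd_0\ne0$ by Step 3. A rotation of $z_2$ makes $b/\beta>0$. This proves (a).

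To first order, the two ratios in (b) are
$$-\nu\qquad\text{and}\qquad-\frac{\Omega_1+\Omega_2+(\partial_1+\partial_2)\tau}{2(\nu_1+\nu_2)}.$$
By homogeneity, ν and $\Omega/(\nu_1+\nu_2)$ depend only on κ. Also $d\nu/d\kappa\ne0$. Suppose that a vector $(y,u,v)$ is annihilated by $d_0$ and by the differentials of both ratios. Then it is annihilated by $d\kappa$, and therefore
$$k\cdot\nabla\tau=(\partial_1+\partial_2)\tau=0\quad\text{at }(u,v,0).$$
Proposition 2.1(c) gives $u=v=0$. Finally, $d\kappa=0$ gives $y=0$. ∎

**Proof of Proposition 2.3.** We use iterated averaging, as in [16]. Let $\|F\|_s$ be the sum of the moduli of the coefficients of $F$, where the monomial of Step 4 above is counted with the factor
$$e^{s|j|}(Re^s)^{j'+|p|+|p'|}.$$
Projections onto sets of harmonics have norm at most one. Cauchy's estimates give
$$\|\{F,\chi\}\|_{s-\sigma}\le C\sigma^{-2}\|F\|_s\|\chi\|_s.$$
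If $\sigma^{-2}\|\chi\|_s$ is small, composition with the flow of χ up to time one at most doubles norms, with a further loss σ. The part of $F$ with $|n|>K$ has $(s-\sigma)$-norm at most $e^{-K\sigma/4}\|F\|_s$, because $|n|\le|j|+4(|p|+|p'|)$.

Put $K=\varepsilon^{-1/3}$ and $\sigma=8/K$. We start from $H=L+\hat h+\mu(Z+P)$, with $Z=\varepsilon^2N_4+\varepsilon^4(N_6+b\operatorname{Re}z^k)$. For a fixed $s_*>0$,
$$\|\hat h\|_{2s_*}+\|Z\|_{2s_*}\le C\varepsilon^2,\qquad\|P\|_{2s_*}\le C\varepsilon^6.$$
At each step, let $P'$ be the part of $P$ with $0<|n|\le K$, and solve $\{L,\chi\}=-\mu P'$. Write $\chi=\chi'+\chi''$, where $\chi'$ is the secular part. By $\omega_3\ne0$ and (6),
$$\|\chi'\|_s\le C\|P\|_s,\qquad\|\chi''\|_s\le\mu\varepsilon^{-1}\|P\|_s.$$
Since $\{\hat h,\chi'\}=0$, the bracket $\{\hat h,\chi\}$ carries a factor μ. This makes the estimates uniform in μ.

Apply (13) with $H_0=L$ and $F'=\mu P'$, and move the normal part of $P$ into $Z$. For small ε, the new remainder satisfies
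$$\|P_+\|_{s-2\sigma}\le\big(e^{-2}+C\sigma^{-2}\varepsilon\big)\|P\|_s\le\big(e^{-2}+C\varepsilon^{1/3}\big)\|P\|_s\le e^{-1}\|P\|_s.$$
After $\lfloor s_*K/16\rfloor$ steps, $\|P\|_{s_*}\le e^{-cK}$. The corrections to $Z$ add up to $O(\varepsilon^6)$, and the displacements add up to $O(K^2\varepsilon^5)=O(\varepsilon^4)$. Every step preserves reality and evenness in $z_3$. ∎

## References

[1] V. I. Arnold, Small denominators and problems of stability of motion in classical and celestial mechanics, *Russian Math. Surveys* 18:6 (1963), 85–191.

[2] V. I. Arnold, V. V. Kozlov, A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed., Springer, 2006.

[3] L. Biasco, L. Chierchia, On the measure of KAM tori in two degrees of freedom, arXiv:1912.02463.

[4] L. Biasco, L. Chierchia, Singular KAM theory, arXiv:2309.17041.

[5] L. Chierchia, G. Pinzari, Properly-degenerate KAM theory (following V. I. Arnold), *Discrete Contin. Dyn. Syst. Ser. S* 3 (2010), 545–578.

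[6] L. Chierchia, G. Pinzari, The planetary N-body problem: symplectic foliation, reductions and invariant tori, *Invent. Math.* 186 (2011), 1–77.

[7] A. Delshams, P. Gutiérrez, Estimates on invariant tori near an elliptic equilibrium point of a Hamiltonian system, *J. Differential Equations* 131 (1996), 277–303.

[8] J. Féjoz, Démonstration du 'théorème d'Arnold' sur la stabilité du système planétaire (d'après Herman), *Ergodic Theory Dynam. Systems* 24 (2004), 1521–1582.

[9] J. Féjoz, M. Guardia, Secular instability in the spatial three-body problem, arXiv:1505.05389.

[10] N. Fenichel, Asymptotic stability with rate conditions, I and II, *Indiana Univ. Math. J.* 23 (1974), 1109–1137, and 26 (1977), 81–93.

[11] W. H. Jefferys, J. Moser, Quasi-periodic solutions for the three-body problem, *Astron. J.* 71 (1966), 568–578.

[12] J. Laskar, P. Robutel, Stability of the planetary three-body problem I, *Celestial Mech. Dynam. Astronom.* 62 (1995), 193–217.

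[13] A. Medvedev, A. Neishtadt, D. Treschev, Lagrangian tori near resonances of near-integrable Hamiltonian systems, *Nonlinearity* 28 (2015), 2105–2130.

[14] G. Pinzari, On the co-existence of maximal and whiskered tori in the planetary three-body problem, *J. Math. Phys.* 59 (2018), 052701.

[15] G. Pinzari, X. Liu, Quantitative KAM theory, with an application to the three-body problem, *J. Nonlinear Sci.* 33 (2023), article 90. Numbering follows arXiv:2302.00279.

[16] J. Pöschel, Nekhoroshev estimates for quasi-convex Hamiltonian systems, *Math. Z.* 213 (1993), 187–216.

[17] P. Robutel, Stability of the planetary three-body problem II, *Celestial Mech. Dynam. Astronom.* 62 (1995), 219–261.

[18] H. Rüssmann, Invariant tori in non-degenerate nearly integrable Hamiltonian systems, *Regul. Chaotic Dyn.* 6 (2001), 119–204.

[19] L. Zhao, Quasi-periodic solutions of the spatial lunar three-body problem, *Celestial Mech. Dynam. Astronom.* 119 (2014), 91–118.
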